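# Log-concavity and real roots for r-stable hypersimplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Solus shelled the $r$-stable hypersimplices of rank $k=2$, computed their $h^*$-polynomials, and conjectured that these are unimodal. We prove that they are log-concave. For every rank $k$ we give a nested shelling and a closed formula for the Ehrhart polynomial. We deduce that for $k\ge3$ the $h^*$-polynomial is real-rooted whenever $n\ge Ckr(\log k)^3$, where $C$ is an absolute constant. For $k=2$ and each $r\geq 2$, real-rootedness fails for all large $n$.

## 1. Introduction

Let $2\le k<n$ and $1\le r\le n/k$. A subset of $\mathbb Z_n$ is *$r$-stable* if any two of its elements have cyclic distance at least $r$. The $r$-stable hypersimplex $P_r=\Delta_{n,k}^{\mathrm{stab}(r)}$ is the convex hull of the characteristic vectors of the $r$-stable $k$-subsets. Thus $\Delta_{n,k}=P_1\supset P_2\supset\cdots$.

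If $n>kr$, then $\dim P_r=n-1$, and we write
$$L(t)=|tP_r\cap\mathbb Z^n|,\qquad E(z)=\sum_{t\ge0}L(t)z^t=\frac{h^*(z)}{(1-z)^n},\qquad h^*(z)=\sum_jh_j^*z^j .$$

### Previous results

Braun and Solus [BS] showed that the circuit triangulation of $\Delta_{n,k}$ restricts to each $P_r$. For $k=2$ they found a shelling that builds the $P_r$ one after another, and they wrote $h^*$ as a sum involving independence polynomials $I(G_{n,j,\ell};z)$. Still for $k=2$, they obtained unimodality in cases with $r\le3$ or $r=\lfloor n/2\rfloor-1$. They conjectured it for all $r$, and also for the polynomials $I(G_{n,r,\ell};z)$. The first conjecture and the question for general $k$ are Conjecture 6 and Question 7 of the survey [Br].

Hibi and Solus [HS] found the facets of $P_r$ and proved unimodality in the Gorenstein cases. Bullock and Jiang [BJ], building on Björner [Bj], shelled all alcoved polytopes and expressed $h^*$ as a sum over alcoves.

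For $r=1$, Katzman [Ka] gave a closed formula. Real-rootedness of $h^*(\Delta_{n,2})$ is contained in [FJS]. Adiprasito and Zhang [AZ] proved real-rootedness for $\Delta_{n,3}$, and for $\Delta_{n,k}$ with $k$ fixed and $n$ large. (I rely on the account of [AZ] in [Fu].)

Ultra log-concavity is known for two neighbouring families: rank-two matroids (Fu [Fu]) and naturally labelled posets of width two (Alexandersson and Jal [AJ]).

### New results

**Theorem 1.** Let $k=2$ and $n>2r$. Then $h_j^*$ is the number of $2j$-subsets of $\mathbb Z_n$ having at most $j$ elements among any $r+1$ consecutive positions. The polynomial $h^*$ is the independence polynomial of a single graph. Its coefficients are log-concave with no internal zeros, and hence unimodal.

This proves the unimodality conjecture of [BS]. The proof gives log-concavity for every full-dimensional alcoved subpolytope of $\Delta_{n,2}$. Proposition 6 settles the conjecture on $I(G_{n,r,\ell};z)$ by reducing it to [AJ].

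For $(p,q)\in\mathbb Z^2$, put $W(p,q)=\frac1{p+q}\binom{p+q}{p}$ if $p,q\ge0$ and $p+q>0$. Put $W(p,q)=0$ otherwise.

**Theorem 2.** Let $n>kr$ and $t\ge0$. Set $N=n-k(r-1)$ and $D=n+tN$. Then
$$L(t)=n\sum_{\ell=1}^k\frac{(-D)^{\ell-1}}{\ell!}\sum\ \prod_{i=1}^{\ell}W\big(a_i(t+1)-b_ik,\ a_i(r-1)+b_iN\big).$$
The inner sum is over integers $a_i\ge1$ and $b_i$ with $\sum a_i=k$ and $\sum b_i=1$. It has finitely many nonzero terms.

**Theorem 3.**

(a) There is an absolute constant $C$ such that, if $k\ge3$ and $n\ge Ckr(\log k)^3$, then all zeros of $h^*$ are real, negative and simple. In particular, $h^*$ is log-concave and unimodal.

(b) If $k=2$ and $r\ge2$ is fixed, then $h^*$ has nonreal zeros for all sufficiently large $n$.

Since $P_r$ exists only for $n\ge kr$, the hypothesis of (a) is within a factor $C(\log k)^3$ of the full range. For $r=1$, it extends real-rootedness of hypersimplices from fixed rank to all ranks $3\le k\le n/(C\log^3 n)$.

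**Theorem 4.** For every $k$, the circuit triangulation of $\Delta_{n,k}$ has a shelling in which the simplices of each $P_r$, $r<n/k$, form an initial segment. If $k\mid n$, then $P_{n/k}$ is a face of the first simplex.

Theorem 4 is a short application of the weak-order idea of [Bj, BJ]. We do not decide whether the particular order proposed in [BS, §5] is a shelling. Nor do we settle unimodality for $k\ge3$ outside the range of Theorem 3(a).

## 2. Alcoves and the shelling

Extend a point $x$ with $\sum x_i=k$ periodically. Define $y_0=0$ and $y_i-y_{i-1}=x_i$, so that $y_{i+n}=y_i+k$. An *arc* is a set $I=(a,b]=\{a+1,\dots,b\}\subset\mathbb Z_n$ with $0<b-a<n$. We write $x(I)=y_b-y_a$.

By Lam and Postnikov [LP], the circuit triangulation is cut out by the hyperplanes $x(I)\in\mathbb Z$. Its maximal simplices, the *alcoves*, are unimodular. If $x$ is interior to an alcove, the facets of that alcove correspond to the cyclically consecutive pairs among the $n$ points $y_i\bmod 1$.

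We have
$$P_r=\{x\ge0:\ \textstyle\sum x_i=k,\ x(I)\le1\text{ for all arcs with }|I|=r\}.\tag{1}$$
Indeed, the right side is a union of faces of the triangulation, hence a lattice polytope, and its lattice points are the $r$-stable sets.

Fix a point $o$ interior to an alcove of $\Delta_{n,k}$. For an alcove $A$, let $\operatorname{Sep}(A)$ be the set of hyperplanes separating its interior from $o$. A facet of $A$ is a *descent* if its hyperplane is in $\operatorname{Sep}(A)$.

For $p\in\Delta_{n,k}$, let $A(p)$ be the alcove containing $p+\varepsilon(o-p)$ for small $\varepsilon>0$. If $p\in A$, then $A(p)=A$ exactly when $p$ lies on no descent of $A$. So any convex union of alcoves $Q$ containing $o$ is partitioned by its alcoves with their descents removed. This gives the standard formula
$$h^*(Q;z)=\sum_{A\subset Q}z^{\operatorname{des}(A)},\tag{2}$$
where $\operatorname{des}(A)$ is the number of descents.

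**Proof of Theorem 4.** The point $o_0=(k/n,\dots,k/n)$ is interior to $P_r$ for every $r<n/k$. Choose $o$ so close to $o_0$ that $o$ lies in all these $P_r$ and the alcove of $o$ contains $o_0$.

The *depth* of an alcove $A$ is the largest $r$ with $A\subset P_r$. Order the alcoves by decreasing depth, then by increasing $|\operatorname{Sep}(A)|$, breaking ties arbitrarily. Each $P_r$ with $r<n/k$ is then an initial segment.

We claim that $A(p)$ is the first alcove containing $p$. Let $B\ne A(p)$ be another alcove containing $p$. If $B\subset P_r$, then the segment from $p$ to $o$ lies in $P_r$, so $A(p)\subset P_r$. Also, a hyperplane in $\operatorname{Sep}(A(p))$ cannot contain $p$. It therefore strictly separates $p$ from $o$, and so belongs to $\operatorname{Sep}(B)$. Thus $\operatorname{Sep}(A(p))\subsetneq \operatorname{Sep}(B)$, which proves the claim.

Consequently, each alcove meets the union of its predecessors exactly in the union of its descents. Only the first alcove, that of $o$, has no descent. So the order is a shelling.

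If $k\mid n$, then $P_{n/k}$ is the simplex whose vertices are the residue classes modulo $n/k$. It is a face of the triangulation with barycentre $o_0$, so the first alcove contains it. ∎

## 3. Rank two

For an arc $I=(a,b]$, put $\bar I=\{a,a+1,\dots,b\}$. By (1), Theorem 1 is the case of the next theorem in which $\mathcal I$ consists of all arcs of length at most $r$.

**Theorem 5.** Let $\mathcal I$ be a family of arcs containing all singletons. Suppose that
$$Q=\{x\in\Delta_{n,2}:x(I)\le1\text{ for all }I\in\mathcal I\}$$
has dimension $n-1$. Then $h_j^*(Q)=|\mathcal B_j|$, where
$$\mathcal B_j=\{S\subset\mathbb Z_n:\ |S|=2j,\ |S\cap\bar I|\le j\text{ for all }I\in\mathcal I\}.$$
Moreover, $h^*(Q;z)$ is an independence polynomial, and it is log-concave with no internal zeros.

A related subset count for rank-two matroids appears in [Fu, §2].

**Proof.** Take $o$ interior to $Q$. For an alcove $A$ of $\Delta_{n,2}$, call an arc $I$ *heavy* if $x(I)>1$ on the interior of $A$. Call $I$ an *inversion* if it is heavy and $o(I)<1$. Let $\mathcal M(A)$ be the set of inclusion-minimal inversions.

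*Step 1: $\operatorname{des}(A)=|\mathcal M(A)|$.* The hyperplanes in $\operatorname{Sep}(A)$ correspond bijectively to the inversions $I$, through the equation $x(I)=1$.

Suppose $I'\subsetneq I$ are both inversions. On $A\cap\{x(I)=1\}$, the inequality $x(I')\ge1$ forces $x_i=0$ for $i\in I\setminus I'$. So this face is not a facet.

Now let $I=(a,b]$ be minimal. Singletons are never heavy, so $|I|\ge2$, and neither $(a,b-1]$ nor $(a+1,b]$ is heavy. On the interior of $A$ we get
$$y_{b-1}<y_a+1<y_b<y_{a+1}+1 .$$
Since $y_{i+n}=y_i+2$, the integer translates of the $y_i$ are the numbers $y_i$ and $y_i+1$ for $i\in\mathbb Z$. None lies strictly between $y_a+1$ and $y_b$. Hence $x(I)=1$ defines a facet.

*Step 2: a bijection.* Associate with the arc $(a,b]$ the chord $\{a,b\}$ of the $n$-gon. Two distinct members of $\mathcal M(A)$ are not nested, by minimality. They intersect, because both are heavy. They do not cover $\mathbb Z_n$, because both have $o(I)<1$. Therefore their chords *cross*, meaning that the four endpoints are distinct and alternate.

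Let $S(A)$ be the set of endpoints of these chords. Then $|S(A)|=2\operatorname{des}(A)$.

A set $S=\{s_1<\dots<s_{2j}\}$ has a unique partition into pairwise crossing chords, namely $\{s_l,s_{l+j}\}$ for $1\le l\le j$. Call these the chords of $S$. Each chord bounds exactly one arc with $o(I)<1$, so $S(A)$ determines $\mathcal M(A)$. The inversions are the arcs with $o(I)<1$ that contain a member of $\mathcal M(A)$, and the inversions determine $A$. Thus $A\mapsto S(A)$ is injective.

Its image consists of even subsets other than the $n$ pairs $\{a,a+1\}$. There are $2^{n-1}-n$ such subsets. This Eulerian number is also the number of alcoves of $\Delta_{n,2}$ [LP]. So the map is a bijection onto these subsets.

*Step 3: the count.* Every $I\in\mathcal I$ has $o(I)<1$. Hence $I$ is heavy if and only if it contains a member of $\mathcal M(A)$. This happens if and only if some chord of $S(A)$ has both ends in $\bar I$, which is equivalent to $|S(A)\cap\bar I|>|S(A)|/2$. Since $A\subset Q$ exactly when no $I\in\mathcal I$ is heavy, (2) gives $h_j^*(Q)=|\mathcal B_j|$.

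Let $\Gamma$ be the graph whose vertices are the chords contained in no $\bar I$, with two chords adjacent when they do not cross. The members of $\mathcal B_j$ correspond to the independent $j$-sets of $\Gamma$. So $h^*(Q;z)$ is the independence polynomial of $\Gamma$, and it has no internal zeros.

*Step 4: log-concavity.* We use the discrete Prékopa–Leindler inequality of Klartag and Lehec [KL], in the form [HKS, Theorem 1.2] applied to indicator functions:

> Let $X,Y,Z\subset\mathbb Z^n$ be finite. If the coordinatewise roundings $\lfloor (x+y)/2\rfloor$ and $\lceil (x+y)/2\rceil$ lie in $Z$ for all $x\in X$ and $y\in Y$, then $|X||Y|\le|Z|^2$.

Encode $S$ by the function $H:\mathbb Z\to\mathbb Z$ with $H(0)=0$ and $H(i)-H(i-1)=\mathbf 1_{i\in S}$. Identify $H$ with $(H(1),\dots,H(n))\in\mathbb Z^n$. Then $\mathcal B_j$ is the set of integer solutions of
$$H(0)=0,\qquad H(i+n)-H(i)=2j,\qquad 0\le H(i)-H(i-1)\le1,$$
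$$H(b)-H(a-1)\le j\quad\text{for }(a,b]\in\mathcal I .$$
If $H\in\mathcal B_{j-1}$ and $H'\in\mathcal B_{j+1}$, then $(H+H')/2$ is a real solution of the system for $j$. An inequality $\alpha-\beta\le m$ with $m\in\mathbb Z$ survives rounding $\alpha$ and $\beta$ both down or both up. So both roundings of $(H+H')/2$ lie in $\mathcal B_j$. Therefore $|\mathcal B_{j-1}||\mathcal B_{j+1}|\le|\mathcal B_j|^2$. ∎

### The graphs $G_{n,r,\ell}$

We recall the definition from [BS, §4.1], for $n\ge2r+3$. (For $n=2r+2$, the corresponding summands in [BS] are powers of $1+z$.)

Consider north-east lattice paths from $(0,0)$ to $(n-r,r)$. Let $\gamma(i)$ be the number of north steps minus the number of east steps among the first $i$ steps. Paths must stay in the strip $2r-n\le\gamma\le0$. A fixed path $\gamma^\star$ meets the boundary of the strip only at its ends. An *outward corner* of a path is a local maximum strictly above $\gamma^\star$ or a local minimum strictly below it.

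The parameter $\ell$ forbids certain boundary points other than the ends. The vertices of $G_{n,r,\ell}$ are the points off $\gamma^\star$ that lie on a path avoiding the forbidden points. Two vertices are adjacent if no path in the strip has both as outward corners.

**Proposition 6.** Each $I(G_{n,r,\ell};z)$ is log-concave, and hence unimodal.

**Proof.** Forbidding a boundary point imposes a bound on one value $\gamma(i)$. So the allowed paths are all the paths between a lowest and a highest one. These two paths enclose a skew shape.

Send a vertex $(i,\gamma)$ to the cell with centre $(i,c)$, where $c=\gamma\pm1$ is one unit closer to $\gamma^\star$. This is a bijection onto the cells of the shape. A path has the vertex as an outward corner exactly when it passes through the vertex and has $\gamma(i-1)=\gamma(i+1)=c$.

Take two vertices with cells $(i,c)$ and $(i',c')$, where $i\le i'$. Suppose both are outward corners of one path. Then $i'-i\ge2$, because $\gamma-\gamma^\star$ is even and changes by at most $2$ per step. It follows that $|c'-c|\le i'-i-2$. Conversely, if this inequality holds, the two corners can be joined to each other and to the endpoints within the strip.

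The inequality says that the second cell is strictly north and strictly east of the first. So the independent sets are the non-nesting rook placements on a skew shape. Their generating polynomial is ultra log-concave by [AJ]. ∎

## 4. The Ehrhart polynomial in every rank

We identify lattice points with cycles on a torus and count the cycles by a determinant. The determinant is of the circulant type studied by Loehr, Warrington and Wilf [LWW].

**Proof of Theorem 2.** Put
$$\mathbf w(a,b)=(a(t+1)-bk,\ a(r-1)+bN),\qquad \Lambda=\{\mathbf w(a,b):a,b\in\mathbb Z\}.$$
The vectors $\mathbf u=\mathbf w(1,0)=(t+1,r-1)$ and $\mathbf v=\mathbf w(k,1)=(kt,n)$ form a basis of $\Lambda$, which has index $D$ in $\mathbb Z^2$. Let $G$ be the digraph on $\mathbb Z^2/\Lambda$ with an east edge and a north edge leaving each vertex. It is embedded in the torus $\mathbb R^2/\Lambda$. A *cycle* means a directed cycle without repeated vertices.

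Let $x\in\mathbb Z_{\ge0}^n$ have sum $kt$, with partial sums $y_i$. Let $\pi_x$ be the bi-infinite north-east path that occupies the interval $[y_i,y_{i+1}]$ at height $i$. It is invariant under $\mathbf v$. One period projects to a cycle of $G$ exactly when $\pi_x$ is disjoint from $\pi_x+j\mathbf u$ for all $j\ne0$. We claim that this holds if and only if $x\in tP_r$.

At height $i+r-1$, the paths $\pi_x$ and $\pi_x+\mathbf u$ occupy
$$[y_{i+r-1},\,y_{i+r}]\qquad\text{and}\qquad[y_i+t+1,\ y_{i+1}+t+1].$$
By (1), $x\in tP_r$ exactly when the second interval is strictly to the right of the first for all $i$. In that case all the translates $\pi_x+j\mathbf u$ are disjoint.

Conversely, two disjoint north-east paths keep the same left-right order at all heights. If $\pi_x+\mathbf u$ were on the left, then $y_{i+1}+t+1<y_{i+r-1}$ for all $i$. Averaging over a period would give $t+1<(r-2)kt/n\le t$, which is false. This proves the claim.

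A cycle with displacement $\mathbf v$ has $n$ north edges. Marking one of them amounts to choosing its endpoint in $G$ and a lattice point $x\in tP_r$. So there are $DL(t)/n$ such cycles.

Let $M$ be the adjacency matrix of $G$, with weight $X$ on east edges and $Y$ on north edges. Then $\det(I-M)$ is the weighted sum over families of vertex-disjoint cycles, with a factor $-1$ for each cycle.

Each cycle has nonzero displacement in $\mathbb Z_{\ge0}^2$, so it is an essential simple closed curve on the torus. Disjoint essential simple closed curves on a torus have the same homology class up to sign. Hence all cycles in one family have the same displacement. Since $\mathbf v$ is primitive in $\Lambda$, a family of total displacement $\mathbf v$ is a single cycle. Therefore
$$[X^{kt}Y^n]\det(I-M)=-DL(t)/n .$$

On the other hand, counting closed walks gives
$$\det(I-M)=\exp\Big(-\sum_{l\ge1}\frac{\operatorname{tr}M^l}{l}\Big)=\exp\Big(-D\sum_{(p,q)\in\Lambda}W(p,q)X^pY^q\Big).$$
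If $(p,q)=\mathbf w(a,b)$, then $Np+kq=aD$. So $W(p,q)\neq0$ forces $a\ge1$. Expanding the exponential proves the theorem. ∎

For example, take $(n,k,r,t)=(7,3,2,2)$. The formula gives $7\,(132-\frac{301}2+\frac{45}2)=28$, as it must for a unimodular $6$-simplex.

### A simpler form for $n\ge2kr$

Now $N>k(r-1)$, so every nonzero term has all $b_i\ge0$. Exactly one $b_i$ equals $1$, and the others vanish. Write the corresponding $a_i$ as $k-m$, and put $n_m=n-m(r-1)\ge n/2$. Theorem 2 becomes
$$L(t)=\sum_{m=0}^{k-1}\frac n{n_m}\,e_m(t)L_m(t),\qquad L_m(t)=[u^{(k-m)t}]\,\frac{u^m}{(1-u)^{n_m}},\tag{3}$$
where
$$\sum_{m\ge 0}e_m(t)X^m=\exp\Big(-\sum_{a\ge1}q_a(t)\frac{X^a}a\Big),\qquad q_a(t)=aD\,W(a\mathbf u)=\frac{n+tN}{t+1}\binom{a(t+r)-1}{a(r-1)}.$$

For $r=1$ we have $q_a=n$, and (3) is Katzman's formula. For $r\ge2$, the binomial coefficient is a positive multiple of $\prod_{0\le l<a(r-1)}(a(t+1)+l)$. In both cases $q_a$ is a polynomial in $t$ with nonnegative coefficients.

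Define $\hat e_m$ like $e_m$, but with a plus sign in the exponential. The coefficients of $\hat e_m$ bound the absolute values of those of $e_m$.

**Lemma 7.** For $1/n\le\xi<1$ and integers $t\ge0$, we have $\hat e_m(t)\le\big(n\,\xi^{-t}(1-\xi)^{-r}\big)^m$.

**Proof.** Put $B=\xi^{-t-1}(1-\xi)^{-r}$. From $N\le n$ and $\binom{\alpha+\beta}{\beta}\xi^\alpha(1-\xi)^\beta\le1$ we get $q_a(t)\le n\xi B^a$. Hence
$$\hat e_m(t)\le[X^m](1-BX)^{-n\xi}\le(n\xi B)^m,$$
where the last step uses $n\xi\ge1$. ∎

## 5. Proof of Theorem 3(a)

Assume $k\ge3$ and $n\ge Ckr(\log k)^3$, with $C\ge2$. We will choose absolute constants $c_1$, $T$, $k_0$ and finally $C$, in that order.

Consider the rational functions
$$F_m(z)=\sum_tL_m(t)z^t=\frac1{k-m}\sum_{u^{k-m}=z}\frac{u^m}{(1-u)^{n_m}},\qquad R_m=e_m\Big(z\frac d{dz}\Big)F_m .$$
By (3),
$$E=F_0+\sum_{m=1}^{k-1}\frac n{n_m}R_m.\tag{4}$$

Let $\zeta=e^{i\pi/k}$. As $\rho$ runs from $0$ to $\infty$, the angle $\varphi(\rho)=-\arg(1-\rho\zeta)$ increases from $0$ to $\pi-\pi/k$. Let $J$ be the largest integer less than $n-n/k$. For $0\le j\le J$, define $\rho_j$ by $n\varphi(\rho_j)=j\pi$. We shall prove
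$$(-1)^jE(-\rho_j^k)>0\qquad(0\le j\le J).\tag{5}$$

This suffices. An interior lattice point of $tP_r$ has positive coordinates, so $kt\ge n$. Ehrhart reciprocity then gives $\deg h^*\le n-n/k\le J+1$. By (5), each of $J$ disjoint real intervals contains an odd number of zeros of $h^*$. So all zeros are real and simple. They are negative because $h_0^*=1$ and all coefficients are nonnegative.

The case $j=0$ of (5) is clear. Fix $j\ge1$, and write
$$\rho=\rho_j,\qquad z=-\rho^k,\qquad \tau=n\rho/k,\qquad\Omega=|1-\rho\zeta|^{-n}.$$

### The main term

**Lemma 8.** $(-1)^jF_0(z)\ge\Omega/k^2$.

**Proof.** We use the classical variation-diminishing argument. For $a\in\mathbb Z$, define the real numbers
$$g_a=\frac{(-1)^j}k\sum_{\omega^k=-1}\omega^{-a}(1-\rho\omega)^{-n}.$$
Then $g_0=(-1)^jF_0(z)$ and $g_{a+k}=-g_a$. For every set $I$ of $k$ consecutive integers,
$$\sum_{a\in I}g_a\zeta^a=(-1)^j(1-\rho\zeta)^{-n}=\Omega.\tag{6}$$

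For a $2k$-periodic real sequence $f$, let $V(f)$ count its cyclic sign changes, ignoring zeros. Let $(Sf)_a=f_{a-1}$. At the first nonzero term of each block of equal signs, $f_a-\rho f_{a-1}$ has the sign of $f_a$. Hence $V((1-\rho S)f)\ge V(f)$.

Now $(1-\rho S)^ng=\pm\delta$, where $\delta_a=(-1)^{a/k}$ if $k\mid a$ and $\delta_a=0$ otherwise. Therefore $V((1-S)g)\le V((1-S)\delta)=2$.

It follows that if $g$ is maximal at $p$, then $g$ is nondecreasing on $[p-k,p]$ and nonincreasing on $[p,p+k]$. Let $b$ be the first index in $(p-k,p]$ with $g_b\ge0$. Then $g$ is nonnegative and unimodal on $I=[b,b+k-1]$.

The vectors $\zeta^a$ for $a\in I$ span a sector of angle less than $\pi$. By (6), $I$ contains a multiple of $2k$, and by periodicity we may assume $0\in I$. Reflecting the indices if necessary, assume $p\ge0$. Then $g_a\le g_0$ for negative $a\in I$. Taking imaginary parts in (6) gives
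$$\frac2k\sum_{a\in I,\,a>0}g_a\le\sum_{a\in I,\,a>0}g_a\sin\frac{\pi a}k=\sum_{a\in I,\,a<0}g_a\Big|\sin\frac{\pi a}k\Big|\le kg_0 .$$
Hence $\Omega\le\sum_{a\in I}g_a\le(k+k^2/2)g_0\le k^2g_0$. ∎

By (4) and Lemma 8, inequality (5) follows from
$$|R_m(z)|<\frac{\Omega}{2k^3}\qquad(1\le m\le k-1).\tag{7}$$
We prove (7) in two ranges of $\rho$ and treat the third range directly. Put $d=k-m$.

### Range I: $\rho\ge e^{-5}$

Put $s=k\log\rho$ and $\kappa=1+\max(0,\log\rho)$. Define $\chi(\lambda)=\log|1-e^{\lambda(s+i\pi)}|$, so that $\Omega=e^{-n\chi(1/k)}$. Writing $\lambda(s+i\pi)=\alpha+i\beta$, we have
$$\lambda\chi'(\lambda)=\psi(\alpha,\beta):=\operatorname{Re}\frac{\alpha+i\beta}{1-e^{-\alpha-i\beta}}=\frac{\alpha(e^\alpha-\cos\beta)+\beta\sin\beta}{2(\cosh\alpha-\cos\beta)}.$$

With $\psi(0,0)=1$, the function $\psi$ is continuous and positive on the strip $0\le\beta\le\pi/2$. Positivity is clear for $\beta=0$. For $\beta>0$, the first term of the numerator can be negative only if $\alpha<0$, and then
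$$|\alpha|(e^\alpha-\cos\beta)\le|\alpha|e^\alpha(1-\cos\beta)<\beta\sin\beta .$$
Also $\psi/\alpha\to1$ uniformly as $\alpha\to\infty$. So there is an absolute $c_1\in(0,1]$ such that $\psi\ge6c_1(1+\max(0,\alpha))$ on the part of the strip where $\alpha\ge-8$.

Thus $\chi$ increases on $(0,1/2]$. On the interval $[\frac1k,\frac1k+\frac m{2k^2}]$ we have $\lambda\le\min(\frac1d,\frac3{2k})\le\frac12$ and $\alpha\ge-8$, so $\chi'\ge4c_1\kappa k$ there. For the case $d=1$, note also that $\chi(1)=\log(1+e^s)\ge\chi(1/2)$. In all cases,
$$\chi(1/d)\ge\chi(1/k)+2\kappa\eta,\qquad\text{where }\eta=c_1m/k\le1 .$$

Every root of $u^d=-e^s$ has $\log|1-u|\ge\chi(1/d)$. Now let $u^d=-e^{s+\varepsilon}$ with $\varepsilon$ complex and $|\varepsilon|\le\eta$. The angle between $u$ and the positive axis is at least $\pi/(2d)$, so $|u|\le d\,|1-u|$. Hence $|\frac{\partial}{\partial\varepsilon}\log(1-u)|\le1$, and therefore
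$$\log|1-u|\ge\chi(1/k)+\kappa\eta .$$
Using $n_m-m=n-mr\ge n/2$ and $\chi(1/k)\le\kappa$, we get
$$|F_m(-e^{s+\varepsilon})|\le k^m\max_u|1-u|^{-(n-mr)}\le\Omega\,k^m\exp\Big(\kappa m\Big(r-\frac{c_1n}{2k}\Big)\Big)=:K .$$

Since $z\,d/dz=d/ds$, Cauchy's estimates on the disc $|\varepsilon|\le\eta$ give
$$|R_m(z)|\le K\sum_l l!\,\eta^{-l}\,[t^l]\hat e_m(t)=K\int_0^\infty\hat e_m(t)\,\eta e^{-\eta t}\,dt .$$
Apply Lemma 7 with $\xi=e^{-c_1/(2k)}$, so that $1-\xi\ge c_1/(4k)$. Since $\hat e_m$ is nondecreasing, for all real $t\ge0$ we have
$$\hat e_m(t)\le\big(n(4k/c_1)^r\big)^me^{\eta(t+1)/2}.$$
For large $C$ the exponent in $K$ is negative, so we may replace $\kappa$ by $1$. With $\nu=n/k$, this yields
$$\frac{|R_m(z)|}{\Omega}\le4\Big(\nu k^2(4ek/c_1)^re^{-c_1\nu/2}\Big)^m .$$
As $\nu\ge Cr\log k$, inequality (7) holds once $C$ is large.

### Range II: $\rho<e^{-5}$ and $\tau\ge T\log k$

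Choose $T\ge1$ so that $k\tau e^{-\tau/8}<1/(2k^3)$ whenever $k\ge3$ and $\tau\ge T\log k$.

Put $\xi=e^4\rho\in[1/n,1/2]$ and $y=\rho e^{-4m/d}$, so that $\xi^my^d=\rho^k$. Applying Lemma 7 to each term of the power series of $R_m$ gives
$$|R_m(z)|\le\big(n(1-\xi)^{-r}\big)^mF_m(y^d)\le\big(n\rho\,e^{2r\xi}\big)^m(1-y)^{-n}.$$

Since $1-\cos(\pi/k)\le3/(2k)$ for $k\ge3$,
$$\log\frac{|1-\rho\zeta|}{1-\rho}\le\frac{\rho(1-\cos(\pi/k))}{(1-\rho)^2}\le\frac{7\rho}{4k}.$$
Since $1-e^{-v}\ge v/(1+v)$ for $v\ge0$,
$$\log\frac{1-y}{1-\rho}\ge\rho-y\ge\frac{4m\rho}{k+3m}\ge\frac{(m+3)\rho}{2k}.$$
The last inequality is equivalent to $k(7m-3)\ge3m(m+3)$. This holds for $m=1$ because $k\ge3$, and for $m\ge2$ because $k\ge m+1$.

Together these bounds give $(1-y)^{-n}\le\Omega e^{-m\tau/4}$. For $C\ge16e^4$ we also have $2r\xi\le\tau/8$. Therefore $|R_m(z)|/\Omega\le(k\tau e^{-\tau/8})^m$, which proves (7).

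### Range III: $\rho<e^{-5}$ and $\tau<T\log k$

The number $L_0(t)=\binom{kt+n-1}{kt}$ counts all nonnegative integer vectors with sum $kt$. Every $r$-stable $kt$-subset gives a lattice point of $tP_r$. When $ktr\le n$, there are at least $\binom{n-kt(r-1)}{kt}$ such subsets: take a binary word and insert $r-1$ zeros after each one. Comparing the two binomial coefficients factor by factor gives
$$\max(0,1-ktr/n)^{kt}\,L_0(t)\le L(t)\le L_0(t).\tag{8}$$

*Large $k$.* Here $o(\cdot)$ refers to $k\to\infty$, uniformly in $n$, $r$, $j$ and $C\ge2$. We have $\rho\le T/(\log k)^2$. From
$$\tan\varphi(\rho)=\frac{\rho\sin(\pi/k)}{1-\rho\cos(\pi/k)}$$
we get $j=\tau(1+O(\rho+k^{-2}))$. So $j\le2T\log k$ for large $k$, and $\rho+k^{-2}=o(1/j)$.

Put $w_t=L_0(t)\rho^{kt}$. The ratios
$$\frac{w_{t+1}}{w_t}=\prod_{l=kt+1}^{kt+k}\frac{\rho(n+l-1)}{l}$$
decrease in $t$. For $1\le l\le k(j+1)$ we have $\rho(n+l-1)=kj\,e^{o(1/j)}$. Hence
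$$\frac{w_{j+1}}{w_j}=e^{o(k/j)}\prod_{l=1}^k\Big(1+\frac l{kj}\Big)^{-1},\qquad\frac{w_{j-1}}{w_j}=e^{o(k/j)}\prod_{l=0}^{k-1}\Big(1-\frac l{kj}\Big).$$
Each product is at most $e^{-k/(4j)}$. So for large $k$ both ratios are at most $\theta:=e^{-k/(5j)}$, and
$$\sum_{t\ne j}w_t\le\frac{2\theta}{1-\theta}\,w_j .$$

If $C\ge160T^3$, then $n\ge20krj^3$, and (8) gives
$$L(j)\rho^{kj}\ge e^{-2k^2j^2r/n}\,w_j\ge\sqrt\theta\,w_j .$$
Since $\theta=o(1)$, the term $t=j$ of $E(z)=\sum_t(-1)^tL(t)\rho^{kt}$ outweighs all the others together. This proves (5) for $k>k_0$, where $k_0$ is absolute and does not depend on $C$.

*The case $k\le k_0$.* By (8) and Bernoulli's inequality, $0\le L_0(t)-L(t)\le\frac rn(kt)^2L_0(t)$. Therefore
$$|E(z)-F_0(z)|\le\frac rn\sum_{l\ge0}l^2\binom{l+n-1}{l}\rho^l=\frac rn\cdot\frac{n\rho(1+n\rho)}{(1-\rho)^{n+2}} .$$
Here $n\rho\le Tk_0\log k_0$ is bounded, so the right side is $O(1/C)$. Also $\Omega\ge e^{-n\rho}$ is bounded below. For large $C$ the error is less than $\Omega/k^2$, and Lemma 8 gives (5).

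This completes the proof of Theorem 3(a). ∎

## 6. Proof of Theorem 3(b)

Let $k=2$ and fix $r\ge2$. By Theorem 1, $h_j^*=\binom n{2j}-b_j$, where $b_j$ counts the $2j$-subsets having $j+1$ elements among some $r+1$ consecutive positions. Thus $b_j=0$ unless $1\le j\le r$. For such $j$,
$$b_j=\binom rj\frac{n^j}{(j-1)!}+O_r(n^{j-1}).$$
To see this, choose the first element of the cluster, then $j$ of the next $r$ positions, then $j-1$ further elements. Any two $(j+1)$-subsets of a $2j$-set intersect. So a set is counted more than once only if a further element lies within distance $r$ of the cluster, and there are $O_r(n^{j-1})$ such choices.

Let $\mathcal L_r(y)=\sum_j\binom rj(-y)^j/j!$ be the Laguerre polynomial, and put
$$f(y)=e^{-y/2}\sum_{j=1}^r\binom rj\frac{(-y)^j}{(j-1)!}=r\,e^{-y/2}\big(\mathcal L_r(y)-\mathcal L_{r-1}(y)\big).$$
We claim that $|f(y_0)|>1$ for some $y_0>0$.

For $r=2$, we have $f(5)=15e^{-5/2}>1$. For $r\ge3$, orthonormality and the recurrence $y\mathcal L_r=-(r+1)\mathcal L_{r+1}+(2r+1)\mathcal L_r-r\mathcal L_{r-1}$ give
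$$\int_0^\infty f^2\,dy=2r^2,\qquad\int_0^\infty yf^2\,dy=6r^3 .$$
Among functions on $[0,\infty)$ with values in $[0,1]$ and integral $2r^2$, the first moment is minimized only by the indicator of $[0,2r^2]$. So $f^2\le1$ would force $6r^3>2r^4$, which is false for $r\ge3$. This proves the claim.

Choose positive $\vartheta_n\in\frac{2\pi}n\mathbb Z$ with $n\vartheta_n^2\to y_0$. For $w\in\mathbb C$, put $\vartheta=\vartheta_n+w/n$. Since $\sum_j\binom n{2j}(-\tan^2\vartheta)^j=\cos(n\vartheta)/\cos^n\vartheta$, we obtain
$$\cos^n\vartheta\cdot h^*(-\tan^2\vartheta)\longrightarrow\cos w-f(y_0)$$
locally uniformly in $w$.

The limit has nonreal zeros. By Hurwitz's theorem, for large $n$ we have $h^*(-\tan^2\vartheta)=0$ for some nonreal $\vartheta$ with $0<\operatorname{Re}\vartheta<\pi/2$. Then $\tan\vartheta$ is neither real nor purely imaginary, so the zero $-\tan^2\vartheta$ is not real. ∎
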